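\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\E{\mathbf E}
\def\P{\mathbf P}
\def\1{\mathbf 1}
\def\bt{{\boldsymbol\theta}}
\def\bY{{\boldsymbol Y}}
\def\bW{{\boldsymbol W}}
\def\bxi{{\boldsymbol\xi}}
\def\e{\epsilon}
\def\cC{\mathcal C_Q}
\def\Bin{\mathcal B}

\title{Exact minimax constants and the cost of adaptation\\ in the sparse vector model with unknown noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Comminges, Collier, Ndaoud and Tsybakov found the optimal rates for estimating a sparse vector, its $\ell_2$-norm and the noise variance when the noise has unknown level and satisfies only an exponential or a polynomial tail bound. We find the exact asymptotic risks in the three problems, for a general tail bound, with known and with unknown sparsity. Adaptation to sparsity is free in terms of rates, but not in terms of constants. Under polynomial tails of index $a$ it multiplies the risk for the vector by exactly $(a-1)^{2/a}$, and under both types of tails it multiplies the risk for the norm by $4$. The optimal adaptive constant is attained by a nonnegative garrote with sorted penalty, and cannot be attained by Slope under polynomial tails. We also find the exact proportion of nonzero coordinates up to which adaptation is possible.
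\end{abstract}

\section{Introduction}

This paper is about the exact size of the minimax risk in the sparse sequence model when little is known about the noise. One observes
\[
Y_i=\theta_i+\sigma\xi_i,\qquad i=1,\dots,d,
\]
where $\bt=(\theta_1,\dots,\theta_d)$ has at most $s$ nonzero coordinates, $\sigma>0$ is unknown, and the $\xi_i$ are i.i.d.\ with an unknown law $P_\xi$ of mean $0$ and variance $1$.

The tails of the noise are controlled by an \emph{envelope}, that is, a fixed nonincreasing function $Q:(0,1]\to[2,\infty)$ with $Q(0+)=\infty$ and $\int_0^1Q^2<\infty$. With $U$ uniform on $(0,1)$ and $\eta=Q(U)$, we write
\[
P_\xi\in\cC\quad\text{iff}\quad \E\xi_1=0,\quad \E\xi_1^2=1,\quad \P(|\xi_1|>t)\le\P(\eta>t)\ \text{ for all }t\ge0 .
\]
Comminges, Collier, Ndaoud and Tsybakov \cite{CCNT} study two such classes. The class $\mathcal G_{a,\tau}$ has the tail bound $2e^{-(t/\tau)^a}$ for $t\ge2$ and corresponds to $Q(u)=2\vee\tau\log^{1/a}(2/u)$. The class $\mathcal P_{a,\tau}$, $a>2$, has the tail bound $(\tau/t)^a$ for $t\ge2$ and corresponds to $Q(u)=2\vee\tau u^{-1/a}$.

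For estimators of $\bt$, $\|\bt\|_2$ and $\sigma^2$ we consider the risks
\[
R_s(\hat\bt)=\sup\frac{\E\|\hat\bt-\bt\|_2^2}{\sigma^2},\qquad
R^N_s(\hat T)=\sup\frac{\E(\hat T-\|\bt\|_2)^2}{\sigma^2},\qquad
R^V_s(\hat T)=\sup\frac{\E(\hat T-\sigma^2)^2}{\sigma^4},
\]
with suprema over $P_\xi\in\cC$, $\sigma>0$ and $\|\bt\|_0\le s$. The index $s=0$ means $\bt=0$. Theorems 1 and 2 of \cite{CCNT} show that the best $R_s$ and $R_s^N$ are of order $s\log^{2/a}(ed/s)$ on $\mathcal G_{a,\tau}$ and $s(d/s)^{2/a}$ on $\mathcal P_{a,\tau}$, and that a Slope estimator attains these orders without knowing $s$. The constants are unspecified, and $s/d$ must be below an unspecified small number.

We obtain the optimal constants and the optimal range of $s$. They are expressed through
\[
\Phi(x)=\min_{t\ge0}\big\{xt^2+d\,\E(\eta-t)_+^2\big\},\qquad
\Psi(x)=d\int_0^{x/d}Q^2(u)\,du,
\]
the number $\gamma_*\in(0,1/4]$ defined by $\int_0^{\gamma_*}Q^2=1$, and $\mu_4=\int_0^{\gamma_*}Q^4$. Table~\ref{tab} summarizes the results. For $s=o(d)$, Lemma~\ref{l:basic} and a direct computation give
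\begin{align*}
\text{on }\mathcal G_{a,\tau}:&\qquad \Psi(s)\sim\tau^2s\log^{2/a}(d/s), &&\Phi(s)\sim\Psi(s),\\
\text{on }\mathcal P_{a,\tau}:&\qquad \Psi(s)\sim\frac{a}{a-2}\,\tau^2s\,(d/s)^{2/a}, &&\Phi(s)\sim(a-1)^{-2/a}\,\Psi(s).
\end{align*}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{|c|c|c|}\hline
 & known $s$ & unknown $s$\\ \hline
$\bt$ & $\Phi(s)$ & $\Psi(s)$\\ \hline
$\|\bt\|_2$ & $\Psi(s)/4$ & $\Psi(s)$\\ \hline
$\sigma^2$ (if $\E\eta^4<\infty$) & $\dfrac{\mu_4-1}{d}+\dfrac{\Psi^2(s)}{4d^2}$ & $\dfrac{\mu_4-1}{d}+\dfrac{\Psi^2(s)}{d^2}$\\ \hline
\end{tabular}
\caption{Optimal quadratic risks, up to a factor $1+o(1)$.}\label{tab}
\end{table}

The table calls for several remarks.
\begin{itemize}
\item It holds for all $1\le s=o(d)$ on $\mathcal G_{a,\tau}$. On $\mathcal P_{a,\tau}$ the first two rows also require $s\to\infty$. Each entry of the last column is attained by a single estimator for all these $s$. It cannot be lowered without spoiling the risk at $\bt=0$, in the sense specified in the theorems.
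\item For every envelope and every $\gamma<\gamma_*$, one estimator of $\bt$ has the optimal rate $\Psi(s)$, non-asymptotically, for all $1\le s\le\gamma d$. For $\gamma\ge\gamma_*$ no such estimator exists. On $\mathcal P_{a,\tau}$ with $\tau\ge2$, for example, $\gamma_*=\big(\frac{a-2}{a\tau^2}\big)^{a/(a-2)}$.
\item For $\bt$ and $\|\bt\|_2$ we determine only the rate, and not the constant, when $s$ is bounded and the tails are polynomial, or when $s/d$ has a limit in $(0,\gamma_*)$. We do not treat the question on regression designs raised in \cite{CCNT}.
\end{itemize}

We now turn to earlier work. Under Gaussian noise the minimax risk is asymptotic to $2s\log(d/s)$ \cite{DJHS}, and this constant is attained without knowing $s$ by false discovery rate thresholding \cite{ABDJ} and by Slope \cite{SC}. Our results show that the absence of a loss extends to $\mathcal G_{a,\tau}$ and fails on $\mathcal P_{a,\tau}$. Averkamp and Houdr\'e \cite{AH} analyse thresholding under given non-Gaussian noise laws. Neumann and Leucht \cite{NL} find the rate on $\ell_1$-balls under a tail bound with $a=4$, using a prior and a noise law with common atoms. Work following \cite{CCNT} gives rates for linear functionals \cite{XH}, for the variance of Gaussian noise \cite{KG}, and for heavy-tailed models with many replications \cite{PPN}. We know of no earlier exact constants for the classes considered here.

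Our estimator combines Breiman's nonnegative garrote \cite{Br} with the sorted $\ell_1$-norm of \cite{Bog}. Two ideas are taken from \cite{CCNT}: estimating $\sigma^2$ by trimmed sums of squares, and proving lower bounds by reading the same spikes either as signal or as noise. The trade-offs between two risks are in the spirit of Brown and Low \cite{BL}.

\medskip\noindent{\bf Notation.} Order statistics are decreasing: $|x|_{(1)}\ge\dots\ge|x|_{(d)}$, and $x_{(j)}^2=|x|_{(j)}^2$. We put
\[
Z_k=\sum_{j>k}Y_{(j)}^2=\min_{|T|=k}\sum_{i\notin T}Y_i^2,\qquad H_k=\sum_{j\le k}\xi_{(j)}^2 .
\]
The support of $\bt$ is $S$, and $x_S$ is the vector $x$ with the coordinates outside $S$ set to zero. A binomial variable is denoted by $\Bin(n,p)$. Limits are taken as $d\to\infty$ with $s=s(d)$, uniformly in $(\bt,P_\xi,\sigma)$. The constants $C$ depend at most on $Q$ and on the parameter $\gamma$ below.

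\section{Estimation of the vector $\bt$}

We call a sequence $s$ \emph{regular} if $1\le s=o(d)$ and one of the following holds:
\[
\text{(A)}\quad\Psi(1)=o(\Psi(s));\qquad\qquad\text{(B)}\quad Q\text{ is slowly varying at }0 .
\]
On $\mathcal P_{a,\tau}$, condition (A) means $s\to\infty$. On $\mathcal G_{a,\tau}$, condition (B) always holds.

Fix $\gamma\in(0,\gamma_*)$ and set $m=(\gamma_*-\gamma)d^{2/3}/2$ and $\rho=1-\int_0^{(\gamma+\gamma_*)/2}Q^2>0$. We need a pilot estimator of the variance that works up to sparsity $\gamma d$. Define
\[
\tilde\sigma^2=\min_{0\le k\le\gamma d}\ \frac{Z_k}{d-\Psi(k+m)} .
\]
All the denominators are at least $\rho d$.

\begin{proposition}\label{p:pilot}
Let $P_\xi\in\cC$, $\|\bt\|_0\le s\le\gamma d$ and $\delta=\Psi(s)/(\rho d)$. Then $\E\tilde\sigma^2\le\sigma^2d/(d-\Psi(s+m))$. Moreover, $\tilde\sigma^2\ge(1-\delta)\sigma^2$ on an event $\mathcal A$ such that
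\[
\P(\mathcal A^c)\le2e^{-2m^2/d},\qquad \E\big(\|\bxi\|_2^2\1_{\mathcal A^c}\big)\le2de^{-2m^2/d}=o(1).
\]
\end{proposition}

Next, introduce
\[
u_j=\frac{j}{1+j^{-1/3}},\qquad q_j=Q(u_j/d),\qquad\lambda_j=q_j^2+1,\qquad\psi(k)=\sum_{j\le k}\lambda_j .
\]
The $\lambda_j$ are nonincreasing, so $\|w\|_*=\sum_j\lambda_j|w|_{(j)}$ is a norm. The \emph{sorted garrote} is defined by the convex program
\begin{equation}\label{garrote}
\hat\theta_i=\hat w_iY_i,\qquad
\hat w\in\arg\min_{w\in[0,1]^d}\Big\{\sum_{i=1}^d(Y_i-w_iY_i)^2+2\tilde\sigma^2\|w\|_*\Big\}.
\end{equation}
It does not use $s$, $\sigma$ or $P_\xi$. The next theorem is our main result.

\begin{theorem}\label{t:main}
Let $Q$ be any envelope, let $0<\gamma<\gamma_*$, and let $\hat\bt$ be given by \eqref{garrote}.
\begin{enumerate}
\item[(i)] For all integers $s,d$ with $1\le s\le\gamma d$, we have $R_s(\hat\bt)\le C\Psi(s)$, while $R_s(\hat T)\ge\Psi(s)/64$ for every estimator $\hat T$.
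\item[(ii)] For every regular $s$,
\[
R_s(\hat\bt)\le(1+o(1))\Psi(s)\qquad\text{and}\qquad R_0(\hat\bt)=o(\Psi(s)).
\]
\item[(iii)] The constant is optimal: if $s$ is regular and $R_0(\hat T)=o(\Psi(s))$, then $R_s(\hat T)\ge(1-o(1))\Psi(s)$.
\item[(iv)] The range is optimal: no sequence of estimators satisfies $R_s(\hat T)=O(\Psi(s))$ for both $s=1$ and $s=\lfloor\gamma_*d\rfloor$.
\end{enumerate}
\end{theorem}

Under (A), part (iii) applies to every estimator that has the optimal rate at $s=1$, hence to every rate-adaptive estimator.

When $s$ is known one can do better. Let $t_s$ attain the minimum in $\Phi(s)$, and let $\hat\bt^{(s)}$ be the soft thresholding estimator
\[
\hat\theta^{(s)}_i=\operatorname{sign}(Y_i)(|Y_i|-\hat t\,)_+,\qquad\hat t=t_s\tilde\sigma/\sqrt{1-\delta}.
\]
It is well defined for large $d$ when $s=o(d)$.

\begin{theorem}\label{t:known}
For every regular $s$, $\ \inf_{\hat T}R_s(\hat T)\sim R_s(\hat\bt^{(s)})\sim\Phi(s)$.
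\end{theorem}

The lower bound uses $\sigma=1$ and one noise law for each $(s,d)$, so it persists when $\sigma$ and $P_\xi$ are revealed. The cost of not knowing $s$ is therefore the ratio $\Psi(s)/\Phi(s)$, which always lies in $[1,2]$. It tends to $1$ on $\mathcal G_{a,\tau}$ and to $(a-1)^{2/a}$ on $\mathcal P_{a,\tau}$.

Theorem~\ref{t:main}(ii) cannot be obtained by retuning the Slope penalty used in \cite{CCNT}, even with known $\sigma$.

\begin{proposition}\label{p:slope}
Consider $\mathcal P_{a,\tau}$ with $a>2$, let $s\to\infty$ with $s=o(d)$, and restrict the risks to $\sigma=1$. Let $\bar\bt$ minimize $\frac12\|\bY-\bt\|_2^2+\sum_j\ell_j|\theta|_{(j)}$, where $\ell_1\ge\dots\ge\ell_d\ge0$ are arbitrary deterministic weights. If $R_0(\bar\bt)=o(\Psi(s))$, then $\liminf R_s(\bar\bt)/\Psi(s)>1$.
\end{proposition}

\section{Estimation of the norm $\|\bt\|_2$}

We begin with the lower bounds. For an estimator $\hat T$ of $\bt$ we have $R_s(\hat T)\ge R_s^N(\|\hat T\|_2)$, so they also hold with $R$ in place of $R^N$.

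\begin{theorem}\label{t:lower}
Let $\hat T$ be any estimator of $\|\bt\|_2$.
\begin{enumerate}
\item[(i)] If $1\le s\le\gamma_*d$, then $R^N_s(\hat T)\ge\Psi(s)/64$.
\item[(ii)] If $s$ is regular, then $\sqrt{R_0^N(\hat T)}+\sqrt{R_s^N(\hat T)}\ge(1-o(1))\sqrt{\Psi(s)}$.
\item[(iii)] If $1\le s\le d$ and $R_s^N(\hat T)<\infty$, then $R_0^N(\hat T)\ge d\,\P\big(\Bin(d-1,\gamma_*)\le s-1\big)$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) give the lower bounds in Theorem~\ref{t:main}(i) and (iii). For $s=\lfloor\gamma_*d\rfloor$ the probability in (iii) tends to $1/2$, whereas $\Psi(1)=o(d)$. This gives Theorem~\ref{t:main}(iv). If $\liminf s/d>\gamma_*$, the probability tends to $1$, and the trivial estimator $\bY$ of $\bt$ is asymptotically minimax.

Under (A), the proof of (ii) uses the risk at sparsity $s$ only under Rademacher noise, which belongs to every class. An estimator that is rate-adaptive on $\mathcal P_{a,\tau}$ therefore cannot be so on a class with a larger index $a$ or with exponential tails. Thus some knowledge of the envelope is necessary in Theorem~\ref{t:main}.

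For known $s$, define
\[
\hat N_s=\Big(\sum_{j\le s}Y_{(j)}^2\Big)^{1/2}-\frac{\tilde\sigma}{2}\sqrt{\Psi(s)} .
\]

\begin{theorem}\label{t:norm}
For every regular $s$,
\[
\inf_{\hat T}R^N_s(\hat T)\sim R_s^N(\hat N_s)\sim\frac{\Psi(s)}4,\qquad
R_s^N(\|\hat\bt\|_2)\sim\Psi(s),\qquad R_0^N(\|\hat\bt\|_2)=o(\Psi(s)).
\]
\end{theorem}

By Theorem~\ref{t:lower}(ii), no estimator whose risk at zero is $o(\Psi(s))$ has a smaller constant than $\|\hat\bt\|_2$.

\section{Estimation of the noise variance}

Let $k_0$ be the largest $k$ such that $\psi(k)\le d/2$. For known and unknown $s$, respectively, we use
\[
\hat\sigma_s^2=\frac{Z_s}{d-\Psi(s)/2},\qquad\qquad\hat\sigma^2=\min_{0\le k\le k_0}\frac{Z_k}{d-\psi(k)} .
\]
The moment condition below holds on $\mathcal G_{a,\tau}$, and on $\mathcal P_{a,\tau}$ for $a>4$, which are the cases covered by the upper bounds of \cite{CCNT}.

\begin{theorem}\label{t:var}
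Let $\E\eta^4<\infty$ and $0\le s=o(d)$. Put $v_0=(\mu_4-1)/d$ and $b_s=\Psi(s)/d$.
\begin{enumerate}
\item[(i)] We have $\inf_{\hat T}R_s^V(\hat T)\sim R_s^V(\hat\sigma_s^2)\sim v_0+b_s^2/4$.
\item[(ii)] We have $R_s^V(\hat\sigma^2)\le(1+o(1))(v_0+b_s^2)$. In particular, $R_0^V(\hat\sigma^2)\sim v_0$.
\item[(iii)] If $R_0^V(\hat T)\le v_0+o(v_0+b_s^2)$, then $R_s^V(\hat T)\ge(1-o(1))(v_0+b_s^2)$.
\end{enumerate}
\end{theorem}

No regularity of $s$ is needed here, and the transition zone $b_s^2\asymp v_0$ is included.

\section{Proofs of the upper bounds}

All our estimators are scale equivariant, so we take $\sigma=1$. When $1\le s=o(d)$, we use without further mention that $s=o(\Psi(s))$, $\Psi(s+m)=o(d)$ and $\Psi/2\le\Phi\le\Psi$ (Lemma~\ref{l:basic}).

\subsection{Proof of Proposition~\ref{p:pilot}}

Taking $k=s$ and using $Z_s\le\|\bxi\|_2^2$ gives the bound on $\E\tilde\sigma^2$.

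Let $Q_\xi(u)=\inf\{t\ge0:\P(|\xi_1|>t)\le u\}$. Then $Q_\xi\le Q$ on $(0,1]$, $Q_\xi=0$ on $[1,\infty)$, and $\int_0^1Q_\xi^2=1$. On an enlarged probability space, $|\xi_i|=Q_\xi(U_i)$ with i.i.d.\ uniform $U_i$. Let $\mathcal A$ be the event that, for every $j$, the $j$th smallest of the $U_i$ is at most $(j-1+m)/d$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma} gives $\P(\mathcal A^c)\le2e^{-2m^2/d}$. As functions of each $U_i$, $\|\bxi\|_2^2$ is nonincreasing and $\1_{\mathcal A^c}$ is nondecreasing. By Harris' inequality \cite{BLM} they are negatively correlated, so $\E(\|\bxi\|_2^2\1_{\mathcal A^c})\le d\,\P(\mathcal A^c)$.

On $\mathcal A$ we have $\xi_{(j)}^2\ge d\int_{(j-1+m)/d}^{(j+m)/d}Q_\xi^2$. Since $\Psi$ is subadditive, for $k\le\gamma d$ we get
\[
Z_k\ge\sum_{j>k+s}\xi_{(j)}^2\ge d-\Psi(k+s+m)\ge d-\Psi(k+m)-\Psi(s).
\]
Dividing by $d-\Psi(k+m)\ge\rho d$ gives $\tilde\sigma^2\ge1-\delta$.

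\subsection{Proof of the upper bounds in Theorem~\ref{t:main}}

Clipping the coordinates of $w$ to $[0,1]$ increases neither term in \eqref{garrote}. Hence $\hat w$ is a minimizer over $\mathbb R^d$, and the vector $b$ with $b_i=Y_i^2(1-\hat w_i)$ is a subgradient of $\tilde\sigma^2\|\cdot\|_*$ at $\hat w$. This means that $\langle b,\hat w\rangle=\tilde\sigma^2\|\hat w\|_*$ and $\langle b,x\rangle\le\tilde\sigma^2\|x\|_*$ for all $x$. In particular, $\sum_{i\in S}b_i\le\tilde\sigma^2\psi(s)$. We have the identity
\begin{align*}
\|\hat\bt-\bY_S\|_2^2&=\sum_{i\in S}b_i(1-\hat w_i)+\sum_{i\notin S}\hat w_i(Y_i^2-b_i)\\
&=\sum_{i\in S}b_i+\sum_{i\notin S}\hat w_i\xi_i^2-\tilde\sigma^2\|\hat w\|_* .
\end{align*}
The rearrangement inequality and $0\le\hat w_i\le1$ now yield
\begin{equation}\label{oracle}
\|\hat\bt-\bY_S\|_2^2\le\tilde\sigma^2\psi(s)+\sum_{j=1}^d\big(\xi_{(j)}^2-\tilde\sigma^2\lambda_j\big)_+ .
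\end{equation}
Set
\begin{equation}\label{M}
M=\sum_{j=1}^d(\xi_{(j)}^2-q_j^2)_+ .
\end{equation}
On $\mathcal A^c$ the sum in \eqref{oracle} is at most $\|\bxi\|_2^2$. On $\mathcal A$ we have $\tilde\sigma^2\lambda_j\ge q_j^2+1-\delta\lambda_j$, so the sum is at most $M+\sum_j(\delta\lambda_j-1)_+$. As $\lambda_j\le2Q^2(j/(2d))$, comparison with an integral gives
\[
\sum_j(\delta\lambda_j-1)_+\le2d\,\E(2\delta\eta^2-1)_+=\frac{4\Psi(s)}{\rho}\,\E\Big(\eta^2-\frac1{2\delta}\Big)_+,
\]
where the right side is read as $0$ if $s=0$. By Proposition~\ref{p:pilot},
\begin{equation}\label{risk}
\E\|\hat\bt-\bY_S\|_2^2\le\frac{d\,\psi(s)}{d-\Psi(s+m)}+\E M+\frac{4\Psi(s)}{\rho}\,\E\Big(\eta^2-\frac1{2\delta}\Big)_++2de^{-2m^2/d}.
\end{equation}
Also $\E\|\bY_S-\bt\|_2^2\le s\le\Psi(s)$. For $s\ge1$, Lemma~\ref{l:weights} shows that each term in \eqref{risk} is at most $C\Psi(s)$. This proves the upper bound in (i).

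Let $s$ be regular. Then $\delta\to0$. By Lemma~\ref{l:weights}, the first term in \eqref{risk} is at most $(1+o(1))\Psi(s)$ and the others are $o(\Psi(s))$. Since $s=o(\Psi(s))$, Minkowski's inequality gives the first claim of (ii). At sparsity $0$, \eqref{risk} reads $\E\|\hat\bt\|_2^2\le\E M+o(1)$, which gives the second.

\subsection{Proof of the upper bounds in Theorems~\ref{t:known} and~\ref{t:norm}}

On $\mathcal A$ we have $\hat t\ge t_s$, and always $|\hat\theta_i^{(s)}|\le|Y_i|$. So the coordinates outside $S$ contribute at most $d\,\E(\eta-t_s)_+^2+o(1)$ to the risk of $\hat\bt^{(s)}$. For $i\in S$ the error is at most $\hat t+|\xi_i|$, and $\E\hat t^{\,2}\le(1+o(1))t_s^2$. These coordinates contribute at most $s\big((1+o(1))t_s+1\big)^2$, which is $st_s^2+o(\Phi(s))$ because $st_s^2\le\Phi(s)$ and $s=o(\Phi(s))$. Thus $R_s(\hat\bt^{(s)})\le(1+o(1))\Phi(s)$.

For the norm, $0\le(\sum_{j\le s}Y_{(j)}^2)^{1/2}-\|\bY_S\|_2\le\sqrt{H_s}$. Therefore
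\[
\big|\hat N_s-\|\bt\|_2\big|\le\tfrac12\sqrt{\Psi(s)}+\tfrac12|\tilde\sigma-1|\sqrt{\Psi(s)}+\sqrt{(H_s-\Psi(s))_+}+\|\bxi_S\|_2 .
\]
Proposition~\ref{p:pilot} gives $\E(\tilde\sigma-1)^2\le\E(\tilde\sigma^2-1)+2\E(1-\tilde\sigma^2)_+\le o(1)$. Since $H_s\le\psi(s)+M$, Lemma~\ref{l:weights} gives $\E(H_s-\Psi(s))_+=o(\Psi(s))$. The last three terms thus have second moments $o(\Psi(s))$, and $R_s^N(\hat N_s)\le(1+o(1))\Psi(s)/4$. The upper bounds for $\|\hat\bt\|_2$ follow from Theorem~\ref{t:main}(ii).

\subsection{Proof of the upper bounds in Theorem~\ref{t:var}}

Put $\Xi=\sum_{i\notin S}\xi_i^2$. We have $\Xi-H_s\le Z_s\le\Xi$, so $d-s-\Psi(s)\le\E Z_s\le d$ by Lemma~\ref{l:basic}. Lemma~\ref{l:var} with $K=s$ and zero penalty gives
\[
\E(\hat\sigma_s^2-1)^2\le\frac{d(\mu_4-1)+4s\Psi(1)+(s+\Psi(s)/2)^2}{(d-\Psi(s)/2)^2}=(1+o(1))\Big(v_0+\frac{b_s^2}4\Big),
\]
where we used $s\Psi(1)\le s\Psi(s)$.

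We turn to (ii). Let
\[
r=d(\mu_4-1)+\Psi^2(s),\qquad G(v)=\min_{k\le k_0}\{Z_k+v\psi(k)\},\qquad D=G(1)-d .
\]
For large $d$ we have $k_0\ge s$, because $\psi\le3\Psi$. By definition, $G(\hat\sigma^2)=d\hat\sigma^2$. Let $\hat k$ attain the minimum in $G(\hat\sigma^2\wedge1)$. Then $|G(\hat\sigma^2)-G(1)|\le\psi(\hat k)|\hat\sigma^2-1|$, so
\begin{equation}\label{D}
|\hat\sigma^2-1|\le\frac{|D|}{d-\psi(\hat k)}\le\frac{2|D|}d .
\end{equation}
From $Z_k\ge\Xi-H_k$ and $H_k\le\psi(k)-k+M$, and from $Z_s\le\Xi$, we get
\begin{equation}\label{sandwich}
Z_k+\psi(k)\ge\Xi+k-M\quad\text{for all }k,\qquad G(1)\le\Xi+\psi(s).
\end{equation}
Hence $|\E D|\le\psi(s)+s+\E M$. The Cauchy--Schwarz inequality gives $\Psi^2(1)\le d\int_0^{1/d}Q^4=o(d)$. So Lemma~\ref{l:weights} yields $|\E D|\le(1+o(1))\Psi(s)+o(\sqrt d)$. Lemma~\ref{l:var}, with $\ell=\lambda_1\le3\Psi(1)$, then shows that $\E D^2\le(1+o(1))r$.

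It remains to remove $\psi(\hat k)$ from \eqref{D}. We have $Z_{\hat k}+\psi(\hat k)\le G(1)+|\hat\sigma^2-1|d/2$. By \eqref{D} and \eqref{sandwich}, $\hat k\le M+\psi(s)+|D|$, so $\E\hat k=o(d)$. For fixed $\e\in(0,1)$, the event $\mathcal E=\{\psi(\hat k)>\e d\}$ therefore has probability $o(1)$.

We claim that $\E(D^2\1_{\mathcal E})=o(r)$. By \eqref{sandwich}, $|D|\le|\Xi-\E\Xi|+s+\psi(s)+M$, where $s+\psi(s)=O(\sqrt r)$ and $\E M^2=o(d)$. Split each $\xi_i^2$ according to whether $|\xi_i|\le L$, and centre both parts. This writes $\Xi-\E\Xi$ as a term with fourth moment at most $C_Ld^2$ plus a term with second moment at most $d\,\E(\eta^4\1_{\eta>L})$. The claim follows by applying the Cauchy--Schwarz inequality to the first term and letting $L\to\infty$.

Now \eqref{D} gives $d^2\E(\hat\sigma^2-1)^2\le(1-\e)^{-2}\E D^2+o(r)$, and $\e$ is arbitrary.

\section{Proofs of the lower bounds}

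Under (B), Lemma~\ref{l:basic} gives $\Psi(K)\sim K\Psi(1)$ for each fixed $K$, so $s\to\infty$ implies (A). Passing to subsequences, we may thus assume in case (B) that $s$ is constant. In case (A) we have $s\to\infty$, since $\Psi(s)\le s\Psi(1)$. Whenever $s\to\infty$ we put $s'=s-s^{2/3}$. Concavity and Chebyshev's inequality then give
\begin{equation}\label{sprime}
\Phi(s')\sim\Phi(s),\qquad\Psi(s')\sim\Psi(s),\qquad\P\big(\Bin(d,s'/d)\le s-1\big)\to1 .
\end{equation}
We use the noise variables $W_i+c\zeta_i$ of Lemma~\ref{l:two}, which are built from an admissible function $f$. For $0<p\le\gamma_*$, the function
\[
f_p=\big(1-1/Q(p)\big)\,Q\,\1_{(0,p]}
\]
is admissible, because $f_p+1\le Q$ and $\int_0^1f_p^2<1$.

\subsection{Proof of Theorem~\ref{t:lower} and of the lower bounds in Theorem~\ref{t:norm}}

(i) Apply \eqref{two} to $f_p$ with $p=s/(2d)$. Then $d\,\E W_1^2\ge\Psi(s/2)/4\ge\Psi(s)/8$, and the probability in \eqref{two} is at least $1/2$ by Markov's inequality. As $R_0^N\le R_s^N$ and $c\le1$, we get $4R_s^N\ge\Psi(s)/16$.

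(ii) In case (A), apply \eqref{two} to $f_p$ with $p=s'/d$, and use \eqref{sprime} and $Q(p)\to\infty$.

In case (B), fix $x>0$ and take $f=h\1_{(0,x/d]}$ with $h=Q(x/d)-1$. This function is admissible for large $d$. Use the noise $W_i+c\zeta_i$ and $\sigma=1$. Let $\mathbb P_0$ be the law of $\bY$ when $\bt=0$. Let $\mathbb P_1$ be its law when $\bt$ is uniform on the vectors of $\{0,\pm h\}^d$ with exactly $s$ nonzero entries.

With probability tending to $1$, the supports of $\bt$ and $\bW$ are disjoint. Given this event and the number of its nonzero entries, $\bt+\bW$ is uniform on the vectors of $\{0,\pm h\}^d$ with that number of nonzero entries. The same holds for $\bW$ given $\|\bW\|_0$. The two numbers converge in law to $s+\Pi_x$ and $\Pi_x$, where $\Pi_x$ is Poisson with mean $x$. Hence the total variation distance between $\mathbb P_0$ and $\mathbb P_1$ is at most $V_x+o(1)$, where $V_x$ is the distance between these two limit laws. By unimodality, $V_x\le s\max_k\P(\Pi_x=k)\to0$ as $x\to\infty$.

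Put $L=h\sqrt s$, so that $L^2\sim\Psi(s)$. Clipping $\hat T$ to $[0,L]$ increases its error under neither law. The triangle inequality in $L_2(\mathbb P_0)$ for the clipped estimator gives
\[
L\le\sqrt{R_0^N(\hat T)}+\sqrt{R_s^N(\hat T)+L^2(V_x+o(1))}.
\]
Letting $d\to\infty$ and then $x\to\infty$ proves (ii). The lower bounds in Theorem~\ref{t:norm} follow from (ii), using $R_0^N\le R_s^N$ for the first and $R_0^N(\|\hat\bt\|_2)=o(\Psi(s))$ for the second.

(iii) For small $c>0$, take $f=(1-c/2)Q\1_{(0,p]}$ with $p$ chosen so that $\int_0^1f^2=1-c^2$. It is admissible since $Q\ge2$. Keep $d$ fixed and let $c\to0$ in \eqref{two}. Then $p\to\gamma_*$, $\E W_1^2\to1$, and the term $c\sqrt{R_s^N(\hat T)}$ vanishes.

\subsection{Proof of the lower bound in Theorem~\ref{t:known}}

Let $0<x=o(d)$ and define $t$ by $d\,\E(\eta/t-1)_+=x$. Then $t\to\infty$, because $\eta$ is unbounded. With $\kappa=1-1/t$, the function $f=\kappa Q\1_{Q>t}$ is admissible for large $d$. Use the noise $W_i+c\zeta_i$ and $\sigma=1$.

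Let $\nu$ be the law of $W_1$ restricted to $\mathbb R\setminus\{0\}$. Its mass is $p=\P(\eta>t)\to0$. Put $g(z)=|z|/(\kappa t)-1$, which is positive $\nu$-almost everywhere and satisfies $\int g\,d\nu=x/d$. Draw the $\theta_i$ independently from the prior $(1-x/d)\delta_0+g\nu$, where $\delta_0$ is the Dirac mass at $0$. For any function $\varphi$, keeping only the events on which exactly one of $\theta_i$, $W_i$ is nonzero, we obtain
\begin{align*}
\E\big(\varphi(\theta_i+W_i)-\theta_i\big)^2
&\ge\Big(1-p-\frac xd\Big)\int\big[\varphi^2(z)+g(z)(\varphi(z)-z)^2\big]\,\nu(dz)\\
&\ge(1-o(1))\int\frac{z^2g(z)}{1+g(z)}\,\nu(dz)=(1-o(1))\,\kappa^2\,\E\big[\eta(\eta-t)_+\big].
\end{align*}
By the choice of $t$, $\ d\,\E[\eta(\eta-t)_+]=d\,\E(\eta-t)_+^2+xt^2\ge\Phi(x)$.

Given $(\theta_l,W_l)_{l\ne i}$ and all the $\zeta_l$, the coordinate $\hat T_i$ of an estimator is a function of $\theta_i+W_i$. The event that at most $s-1$ of the $\theta_l$, $l\ne i$, are nonzero is determined by these variables, and it implies $\|\bt\|_0\le s$. Summing over $i$, we get
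\begin{align*}
R_s(\hat T)\,\P\big(\Bin(d,x/d)\le s\big)&\ge\E\big(\|\hat T-\bt\|_2^2\1_{\|\bt\|_0\le s}\big)\\
&\ge(1-o(1))\,\Phi(x)\,\P\big(\Bin(d-1,x/d)\le s-1\big).
\end{align*}
In case (A), take $x=s'$ and use \eqref{sprime}. In case (B), fix $x$. Then $\Phi(x)\sim(x/s)\Phi(s)$ by Lemma~\ref{l:basic}, so
\[
\liminf\frac{\inf_{\hat T}R_s(\hat T)}{\Phi(s)}\ge\frac{x\,\P(\Pi_x\le s-1)}{s\,\P(\Pi_x\le s)} .
\]
The right side tends to $1$ as $x\to\infty$.

\subsection{Proof of the lower bounds in Theorem~\ref{t:var}}

We show that, for each fixed $\alpha\in(0,1)$,
\begin{equation}\label{mix}
(1-\alpha)R_0^V(\hat T)+\alpha R_s^V(\hat T)\ge(1-o(1))\big(v_0+\alpha(1-\alpha)b_s^2\big).
\end{equation}
The choice $\alpha=1/2$ gives the lower bound in (i). Under the assumption of (iii), \eqref{mix} gives $R_s^V(\hat T)\ge v_0+(1-\alpha)b_s^2-o(v_0+b_s^2)$, and we let $\alpha\to0$.

Passing to subsequences, either $s\to\infty$ and we put $p=s'/d$, or $s$ is bounded and we put $p=0$. In the second case $b_s^2=o(v_0)$, since $\Psi^2(1)=o(d)$.

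Fix a small $\e>0$. Let $F$ be the symmetric law whose absolute value is distributed as $(1-\e)Q(U)\1_{\e<U\le\gamma_\e}$, where $\gamma_\e$ makes the variance equal to $1$. It is supported in $[-B,B]$ with $B=Q(\e)$. As $\e\to0$, we have $\gamma_\e\to\gamma_*$, and the fourth moment $m_4$ of $F$ tends to $\mu_4$. For $|h|\le d^{-1/3}$ and large $d$, let the $X_i$ be i.i.d.\ with law $(1+h(x^2-1))F(dx)$. This law is symmetric, with variance $v(h)=1+h(m_4-1)$. Independently, let the $W_i$ be i.i.d.\ and symmetric, with $|W_i|=(1-2\e)Q(U_i)\1_{U_i\le p}$ for uniform $U_i$. Put $b=\E W_1^2=(1-2\e)^2\Psi(pd)/d$.

Write $\beta(t)=\P((1-\e)\eta>t)$. We claim that, for large $d$,
\begin{equation}\label{dom}
\P(|X_1|+|W_1|>t)\le\beta(t)\quad\text{for all }t\ge0 .
\end{equation}
By construction $F(|x|>t)\le(\beta(t)-\e)_+$. If $\beta(t)\ge\e$, the left side of \eqref{dom} is at most $p+\beta(t)-\e+|h|B^2\le\beta(t)$. If $\beta(t)<\e$, then $|X_1|\le t$ almost surely, so the event in \eqref{dom} requires $U_1\le p$. In that case $|X_1|+|W_1|\le(1-\e)Q(U_1)$ as soon as $\e Q(p)\ge B$. This proves \eqref{dom}.

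For large $d$ we have $\sqrt{v(h)}\ge1-\e$. By \eqref{dom}, the laws of $X_1/\sqrt{v(h)}$ and $(X_1+W_1)/\sqrt{v(h)+b}$ then belong to $\cC$. Thus $Y_i=W_i+X_i$ follows the model with $\bt=0$ and $\sigma^2=v(h)+b$. Conditionally on $\bW$, it also follows the model with $\bt=\bW$ and $\sigma^2=v(h)$. Both variances tend to $1$, and
\begin{equation}\label{split}
(1-\alpha)(\hat T-v(h)-b)^2+\alpha(\hat T-v(h))^2=\big(\hat T-(1-\alpha)b-v(h)\big)^2+\alpha(1-\alpha)b^2 .
\end{equation}

Give $h$ the prior density $d^{1/3}\cos^2(\pi d^{1/3}h/2)$ on $|h|\le d^{-1/3}$. Its Fisher information is $\pi^2d^{2/3}$, and that of the sample $(X_i)$ is $(1+o(1))d(m_4-1)$, uniformly in $h$. By the van Trees inequality \cite{GL}, the Bayes quadratic risk for $h$ is at least the inverse of the sum of the prior information and the averaged sample information. So, for each fixed $\bW$, the first term on the right of \eqref{split} has mean at least $(1-o(1))(m_4-1)/d$. Multiply \eqref{split} by $\1_{\|\bW\|_0\le s}$ and take expectations. Since $\P(\|\bW\|_0\le s)\to1$, the left side of \eqref{mix} is at least
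\[
(1-o(1))\Big(\frac{m_4-1}d+\alpha(1-\alpha)b^2\Big).
\]
Using \eqref{sprime} and letting $\e\to0$ gives \eqref{mix}.

\subsection{Proof of Proposition~\ref{p:slope}}

Take $\xi_i=W_i+c\zeta_i$ with $f=f_{s'/d}$, and put $\Lambda=\sum_{j\le s}\ell_j^2$. The residual $z=\bY-\bar\bt$ is a subgradient of the penalty at $\bar\bt$. Hence $\sum_{j\le k}|z|_{(j)}\le\sum_{j\le k}\ell_j$ for all $k$, and by majorization $\sum_{j\le s}z_{(j)}^2\le\Lambda$. At $\bt=0$ this gives $\sqrt{\E H_s}\le\sqrt\Lambda+\sqrt{R_0(\bar\bt)}$. By \eqref{sprime}, $\E H_s\ge\E(\|\bW\|_2^2\1_{\|\bW\|_0\le s})\sim\Psi(s)$. Thus $\Lambda\ge(1-o(1))\Psi(s)$.

Now let $\theta_j=L(s+1-j)_+$. For fixed $\bxi$ and large $L$, we have $\bar\theta_1>\dots>\bar\theta_s>\max_{i>s}|\bar\theta_i|$, since $|z_i|\le\ell_1$. At such a point $z_j=\ell_j$ for $j\le s$ and $|z_i|\le\ell_s$ for $i>s$. Fatou's lemma as $L\to\infty$, followed by Jensen's inequality, gives
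\[
R_s(\bar\bt)\ge\Lambda+(d-s)\,\E(|\xi_1|-\ell_s)_+^2\ge\Lambda+(d-s)\,\E(|W_1|-\ell_s)_+^2 .
\]
Put $t=2\sqrt{\Psi(s)/s}\asymp(d/s)^{1/a}$. If $\ell_s>t$, then $\Lambda\ge4\Psi(s)$. Otherwise the last term is at least $(d-s)t^2\P(|W_1|>2t)$. This is at least a constant times $\Psi(s)$, because $\P(|W_1|>2t)\ge\min\{s'/d,(\tau/(4t))^a\}$.

\section{Lemmas}

\subsection{Lemmas used for the upper bounds}

\begin{lemma}\label{l:basic}
Let $P_\xi\in\cC$ and $0<x\le d$.
\begin{enumerate}
\item[(i)] The functions $\Phi$ and $\Psi$ are concave and nondecreasing, $\Psi/2\le\Phi\le\Psi$, and $\E H_k\le\Psi(k)$.
\item[(ii)] If $x=o(d)$, then $x=o(\Psi(x))$ and $\Psi(x)=o(d)$. If also $Q$ is slowly varying, then $\Phi(x)\sim\Psi(x)\sim xQ^2(x/d)$.
\item[(iii)] We have $\E\xi_1^4\le\mu_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Concavity and monotonicity are clear. With $t=Q(x/d)$,
\begin{equation}\label{psi}
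\Psi(x)=xt^2+d\,\E(\eta^2-t^2)_+ .
\end{equation}
Since $(\eta-t)_+^2\le(\eta^2-t^2)_+$, we get $\Phi\le\Psi$. Since $H_k\le kt^2+\sum_i(\xi_i^2-t^2)_+$, we get $\E H_k\le\Psi(k)$. For any $t\ge0$, integrating $t^2+(Q(u)-t)_+^2\ge Q^2(u)/2$ over $u\le x/d$ gives $\Phi\ge\Psi/2$.

(ii) The first claims follow from $\Psi(x)\ge xQ^2(x/d)$ and the integrability of $Q^2$. For slowly varying $Q$, Karamata's theorem \cite{BGT} states that $\int_0^uQ^2\sim uQ^2(u)$ as $u\to0$. For each fixed $K$,
\[
\Phi(x)\ge\min_{t\ge0}\big\{xt^2+Kx\,(Q(Kx/d)-t)_+^2\big\}=\frac{K}{K+1}\,xQ^2(Kx/d),
\]
and $Q(Kx/d)\sim Q(x/d)$. Let $K\to\infty$.

(iii) Let $t=Q(\gamma_*)$, and let $Q_\xi\le Q$ be as in the proof of Proposition~\ref{p:pilot}. The function $y^2(y^2-t^2)$ is nonpositive on $[0,t]$ and increasing on $[t,\infty)$. Hence $Q_\xi^2(Q_\xi^2-t^2)\le Q^2(Q^2-t^2)\1_{(0,\gamma_*]}$. Integration gives $\E\xi_1^4-t^2\le\mu_4-t^2$.
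\end{proof}

\begin{lemma}\label{l:weights}
Let $P_\xi\in\cC$ and let $M$ be given by \eqref{M}. For all $k\le d$ and $\e>0$,
\[
\psi(k)\le3\Psi(k),\qquad\psi(k)\le(1+\e)\Psi(k)+2\e^{-3}\Psi(1)+k,\qquad\E M\le C\Psi(1).
\]
If $s$ is regular, then $\psi(s)\le(1+o(1))\Psi(s)$ and $\E M=o(\Psi(s))$. If $\E\eta^4<\infty$, then $\E M^2=o(d)$.
\end{lemma}

\begin{proof}
For $K\ge1$, comparison with an integral gives $\sum_{j\le k}Q^2(j/(Kd))\le K\Psi(k)$. We have $u_j\ge j/2$ for all $j$, and $u_j\ge j/(1+\e)$ for $j>\e^{-3}$. Together with $k\le\Psi(k)$ and $q_j^2\le q_1^2\le2\Psi(1)$, this proves the two bounds on $\psi(k)$.

If $|\xi|_{(j)}>q_j$, then besides the index of rank $j$ there are $j-1$ other indices $l$ with $|\xi_l|>q_j$. Hence, for $n=1,2$,
\[
(\xi_{(j)}^2-q_j^2)_+^n\le\sum_{i=1}^d(\xi_i^2-q_j^2)_+^n\,\1\big\{\#\{l\ne i:|\xi_l|>q_j\}\ge j-1\big\}.
\]
As $\P(|\xi_l|>q_j)\le u_j/d$, independence gives
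\[
\E(\xi_{(j)}^2-q_j^2)_+^n\le p_j\,d\,\E(\eta^2-q_j^2)_+^n,\qquad p_j=\P\big(\Bin(d,u_j/d)\ge j-1\big).
\]
Since $j-u_j\ge j^{2/3}/2$, Bernstein's inequality gives $p_j\le C\exp(-j^{1/3}/C)$. By \eqref{psi},
\[
d\,\E(\eta^2-q_j^2)_+=\Psi(u_j)-u_jq_j^2\le j\Psi(1).
\]
Summing over $j$ yields $\E M\le C\Psi(1)$. The claims for regular $s$ follow in case (A).

In case (B) we may take $s$ constant, as explained at the start of Section 6. Lemma~\ref{l:basic}(ii) gives $\psi(s)\sim sQ^2(1/d)\sim\Psi(s)$, and $\Psi(u_j)-u_jq_j^2=o(\Psi(1))$ for each fixed $j$. So $\E M=o(\Psi(1))$ by dominated convergence.

Finally, Minkowski's inequality gives $(\E M^2/d)^{1/2}\le\sum_j\big(p_j\,\E(\eta^2-q_j^2)_+^2\big)^{1/2}$. If $\E\eta^4<\infty$, this tends to $0$ by dominated convergence, because $q_j\to\infty$ for each fixed $j$.
\end{proof}

\begin{lemma}\label{l:var}
Let $\sigma=1$, $P_\xi\in\cC$, $\mu_4<\infty$ and $\|\bt\|_0\le s\le K\le d$. Let $G=\min_{0\le k\le K}\{Z_k+{\rm pen}(k)\}$, where the deterministic function ${\rm pen}$ has increments at most $\ell$, $\ell\ge0$. Then
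\[
{\rm Var}(G)\le d(\mu_4-1)+4s(\ell+\Psi(1)).
\]
\end{lemma}

\begin{proof}
By the Efron--Stein inequality \cite{BLM}, ${\rm Var}(G)\le\sum_i\E\,{\rm Var}\big(G\mid\xi_l,\ l\ne i\big)$. The variable $G$ is the minimum of $\sum_{l\notin T}Y_l^2+{\rm pen}(|T|)$ over $|T|\le K$. Separating the sets $T$ that omit $i$ from those that contain $i$, we write $G=A_i+\min(Y_i^2,L_i)$, where $A_i$ and $L_i$ do not depend on $Y_i$.

For $i\notin S$, $G$ is a $1$-Lipschitz function of $\xi_i^2$. The conditional variance is then at most ${\rm Var}(\xi_i^2)\le\mu_4-1$.

For $i\in S$, let $T$ be optimal among the sets that omit $i$. If $|T|<K$, add $i$ to $T$. If $|T|=K\ge s$, then $T$ contains some $l\notin S$, and we replace $l$ by $i$. This shows that $L_i\le\ell+\max_{l\ne i}\xi_l^2$. The map $y\mapsto\min(y^2,L_i)$ is $2\sqrt{(L_i)_+}$-Lipschitz, so the conditional variance is at most $4(L_i)_+$. Its mean is at most $4(\ell+\E H_1)\le4(\ell+\Psi(1))$.
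\end{proof}

\subsection{A lemma used for the lower bounds}

Call a measurable $f:(0,1]\to[0,\infty)$ \emph{admissible} if $\int_0^1f^2<1$ and $f+c\le Q$, where $c=(1-\int_0^1f^2)^{1/2}$. Let $U_i$ be uniform and $\zeta_i,\zeta_i'$ Rademacher variables, all independent. Put $W_i=\zeta_i'f(U_i)$ and $p=\P(W_1\ne0)$.

\begin{lemma}\label{l:two}
If $f$ is admissible, then the law of $W_1+c\zeta_1$ belongs to $\cC$. Moreover, for every estimator $\hat T$ and every $s\ge1$,
\begin{equation}\label{two}
\sqrt{R_0^N(\hat T)}+c\sqrt{R_s^N(\hat T)}\ge\Big(d\,\E W_1^2\ \P\big(\Bin(d-1,p)\le s-1\big)\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The variable $W_1+c\zeta_1$ has mean $0$, variance $1$ and absolute value at most $Q(U_1)$. This proves the first claim.

Let $Y_i=W_i+c\zeta_i$. This is the model with $\bt=0$ and $\sigma=1$, so $\E\hat T^2\le R_0^N(\hat T)$. Conditionally on $\bW$, it is the model with $\bt=\bW$, $\sigma=c$ and Rademacher noise, so
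\[
\E\big((\hat T-\|\bW\|_2)^2\1_{\|\bW\|_0\le s}\big)\le c^2R_s^N(\hat T).
\]
By Minkowski's inequality, the left side of \eqref{two} is at least $\big(\sum_i\E(W_i^2\1_{\|\bW\|_0\le s})\big)^{1/2}$. By independence, this equals the right side.
\end{proof}

\end{document}
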